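\documentclass[letterpaper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{xspace}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\ALG}{AnchorBiCluster\xspace}
\newcommand{\BCC}{BCC\xspace}
\newcommand{\CC}{CC\xspace}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\lp}{lp}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\price}{price}

\title{An $(11/7+\varepsilon)$-Approximation Algorithm\\ for Bipartite Correlation Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Bipartite Correlation Clustering one must turn a bipartite graph into a disjoint union of bi-cliques by adding and deleting as few edges as possible.

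Ailon, Avigdor-Elgrabli and Liberty gave a $4$-approximation algorithm for this problem. The best factor known so far is $3$, due to Chawla, Makarychev, Schramm and Yaroslavtsev, and it equals the integrality gap of the metric LP. We give a deterministic polynomial time $(11/7+\varepsilon)$-approximation algorithm for every fixed $\varepsilon>0$, where $11/7<1.572$.

The algorithm uses the exponential size cluster LP. Known methods for solving and rounding this LP are designed for complete graphs. We show that on bipartite inputs it can be solved to within $1+\varepsilon$, however unbalanced its clusters are. We then round it by a new scheme in which pivots do not cut out clusters, but only offer their labels to nearby vertices. The analysis can be checked by hand, and places the integrality gap of the bipartite cluster LP between $4/3$ and $11/7$.
\end{abstract}

\section{Introduction}

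An instance of Bipartite Correlation Clustering (\BCC), also called bicluster editing, is a bipartite graph, and a solution is a partition of its vertices into any number of clusters. A left vertex and a right vertex cost one unit if they are adjacent and separated, or non-adjacent and clustered together. Two vertices on the same side never cost anything. The goal is a partition of least total cost. The problem models the simultaneous grouping of two kinds of objects, such as users and items, or genes and experimental conditions.

The same problem on general graphs, where every two vertices contribute to the cost, is Correlation Clustering (\CC), introduced by Bansal, Blum and Chawla \cite{BBC04}. For \CC, Charikar, Guruswami and Wirth \cite{CGW05} obtained a factor of $4$ from the metric LP. Pivoting algorithms lowered this to $2.5$ (Ailon, Charikar and Newman \cite{ACN08}) and to $2.06$ (Chawla et al.\ \cite{CMSY15}). Stronger relaxations then gave $1.994+\varepsilon$ \cite{CLN22} and $1.73+\varepsilon$ \cite{CLLN23}. Cao et al.\ \cite{CCLLNV24} formulated the \emph{cluster LP}, which has a variable for every possible cluster. They derived a factor of $1.485+\varepsilon$ from it and showed that its integrality gap is at least $4/3$. Recently Garc\'ia-Soriano and Schohn \cite{GS26} solved this LP by approximate separation of its dual, and reached $1.3865+\varepsilon$.

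These results depend on the completeness of the instance. When an arbitrary set of pairs is exempt from the cost, the best known factor is $O(\log n)$ \cite{CGW05,DEFI06}, and under the Unique Games Conjecture even the value of the cluster LP cannot be approximated within a constant (see \cite{GS26}). \BCC lies between these two settings.

Amit \cite{Amit04} proved that \BCC is NP-hard and gave an $11$-approximation. Ailon, Avigdor-Elgrabli and Liberty \cite{AAL10} gave a combinatorial $4$-approximation which pivots on left vertices only; see also the journal version with van Zuylen \cite{AALZ12}. Chawla et al.\ \cite{CMSY15} rounded the metric LP with a factor of $3$ and proved a matching integrality gap. To our knowledge this factor has not been improved since. The complementary objective of maximizing agreements has an approximation scheme \cite{AKPD16}, but that gives no multiplicative guarantee for the cost.

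\subsection{Our Results}

Our main result is a deterministic $(11/7+\varepsilon)$-approximation algorithm for \BCC, running in time $n^{O(1/\varepsilon^3)}$ (Theorem~\ref{thm:main}). The guarantee is relative to the cluster LP, and there are two obstacles to using this LP on bipartite inputs.

The first is solving it. The solvers of \cite{CCLLNV24,GS26} tolerate, outside of near-perfect clusters, an error of order $\varepsilon|S|^2$ on a cluster $S$. A bipartite cluster with sides $A$ and $B$ has only $|A||B|$ relevant pairs, which may be far fewer. We follow the dual separation approach of \cite{GS26} with a different oracle. It uses exhaustive sampling, in the tradition of \cite{AKK99,GG06,KS09}: a constant number of vertices of $A$ determine an estimate of $B$. After a small perturbation of the dual vector, the sampling error at each right vertex can be charged to the cost at that same vertex.

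The second obstacle is rounding. The cluster-based rounding of \cite{CLLN23,CCLLNV24}, which is in the style of Kleinberg and Tardos \cite{KT02}, orders the LP clusters at random and labels each vertex by the first one containing it. It cuts an edge of LP length $x$ with probability $2x/(1+x)$, so it gives a factor of $2$, with the short edges being the worst. For \CC it is balanced against a pivoting algorithm, whose analysis draws on the LP cost of all three sides of a triangle. In \BCC one of these sides has no cost.

We instead use pivots to correct the labels. As in \cite{AAL10}, pivots are taken from the left side only, and the analysis combines the event that $p$ is the pivot of $\ell$ with the event that $\ell$ is the pivot of $p$. A left vertex occasionally copies the label of its pivot. Toward a right vertex which is adjacent to both or neither of $\ell$ and $p$, the effects of copying in the two events cancel exactly. A right vertex occasionally copies the label of a close pivot, but only if that label is a set containing it. This repairs short edges without merging pairs which the LP keeps fully apart.

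We do not determine the integrality gap exactly. Appendix~\ref{app:gap} adapts the example of \cite{CCLLNV24} to show that it is at least $4/3$ on bipartite inputs as well.

\subsection{Paper Structure}

Section~\ref{sec:notation} fixes notation and defines the LP. Section~\ref{sec:algorithm} describes the algorithm and states the main theorem, which is proved in Section~\ref{sec:analysis}. Section~\ref{sec:future} lists what remains open.

\section{Notation}\label{sec:notation}

The input is $G=(L,R,E)$ with $E\subseteq L\times R$. Put $V=L\cup R$ and $n=|V|$, and let $\OPT$ be the optimal cost. A \emph{pair} is an element of $L\times R$. We write $y^+=\max\{y,0\}$, and $\theta(S)=\sum_{v\in S}\theta_v$ for any vector $\theta$ indexed by $V$, including the degree vector $\deg$.

Let $\sigma(\ell,r)$ be $1$ if $(\ell,r)\in E$ and $-1$ otherwise. For $S\subseteq V$ define
\[
\sigma(S)=\sum_{\ell\in S\cap L,\ r\in S\cap R}\sigma(\ell,r),\qquad c(S)=\tfrac12\deg(S)-\sigma(S).
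\]
Thus $c(S)$ is the number of non-adjacent pairs inside $S$ plus half the number of edges leaving $S$. The cost of a clustering is the sum of $c$ over its clusters. Hence $\OPT$ is at least the value of the cluster LP,
\[
\LP=\min\Big\{\sum_{\emptyset\ne S\subseteq V}c(S)z_S\ :\ z\ge0,\quad \sum_{S\ni v}z_S=1\ \text{ for all } v\in V\Big\}.
\]

For a feasible $z$, let $\F_v$ be the family of sets in the support of $z$ which contain $v$, and let $z(\cdot)$ denote the total weight of a family. For any two vertices, on the same side or not, put $x(v,w)=1-z(\F_v\cap\F_w)$. Then
\[
z(\F_v\setminus\F_w)=x(v,w),\qquad z(\F_v\cup\F_w)=1+x(v,w).
\]
Being half the weight of a symmetric difference, $x$ satisfies the triangle inequality. Let $\lp(\ell,r)$ be $x(\ell,r)$ for an edge and $1-x(\ell,r)$ for a non-edge. The value of $z$ is
\begin{equation}\label{eq:val}
\val(z)=\sum_S c(S)z_S=\sum_{(\ell,r)\in L\times R}\lp(\ell,r)=|E|-\sum_S\sigma(S)z_S .
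\end{equation}

\section{The Algorithm}\label{sec:algorithm}

We describe the algorithm, \ALG, in randomized form. Its parameters are $\alpha=11/7$, $\rho=3/11$ and the two functions
\[
f(s)=\frac{3-11s}{7(1-s)}\quad(0\le s<\rho),\qquad\qquad g(d)=\min\Big\{\frac37,\ (0.89-1.5d)^+\Big\}.
\]
All decimal constants in this paper are exact. There are three phases.

The first phase computes a feasible solution $z$ of nearly optimal value and polynomial support. This is explained in Section~\ref{sec:solve}.

The second phase partitions $L$ into \emph{cells}. As long as left vertices remain, choose one of them, $p$, uniformly at random and call it a \emph{pivot}. Its cell consists of all remaining $\ell\in L$ with $x(\ell,p)<2/3$, and these are removed. Distinct pivots are at distance at least $2/3>2\rho$. So for each $r\in R$ there is at most one pivot $q$ with $x(q,r)<\rho$. If it exists we call it the \emph{anchor} of $r$.

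The third phase assigns labels. Each set $S$ in the support of $z$ draws an exponential time of rate $z_S$, and each pivot $p$ draws a uniform $\omega_p\in[0,1]$, all independently. Let $S(v)$ be the earliest set in $\F_v$.
\begin{itemize}
\item A left vertex $\ell$ in the cell of $p$ gets the label $S(p)$ if $\omega_p<g(x(\ell,p))$. Otherwise it gets $S(\ell)$.
\item A right vertex $r$ gets the label $S(q)$ if it has an anchor $q$, $\omega_q<f(x(q,r))$ and $r\in S(q)$. Otherwise it gets $S(r)$.
\end{itemize}
Two vertices are put in the same cluster exactly when they have the same label.

\begin{theorem}\label{thm:main}
Given any feasible $z$, the last two phases of \ALG produce a clustering of expected cost at most $\frac{11}{7}\val(z)$. Moreover, for every $\varepsilon\in(0,1]$ there is a deterministic algorithm, running in time $n^{O(1/\varepsilon^3)}$, which finds a clustering of cost at most
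\[
\Big(\frac{11}{7}+\varepsilon\Big)\LP\ \le\ \Big(\frac{11}{7}+\varepsilon\Big)\OPT .
\]
\end{theorem}

\section{Algorithm Analysis}\label{sec:analysis}

We use two standard properties of exponential times. The earliest set of a family $\mathcal B$ is $S$ with probability $z_S/z(\mathcal B)$. Also, if $\mathcal A\subseteq\mathcal B$ and we condition on the earliest set of $\mathcal B$ being a given set outside $\mathcal A$, then the distribution of the earliest set of $\mathcal A$ is unchanged. The first property gives, as in \cite{CCLLNV24},
\[
\Pr[S(v)=S(w)]=J(x(v,w)),\qquad\text{where}\quad J(s)=\frac{1-s}{1+s}.
\]
If no vertex copied a label, an edge of length $s$ would therefore exceed its allowance $\alpha s$ by
\[
h(s)=1-J(s)-\alpha s=\frac{s(3-11s)}{7(1+s)} .
\]
The function $h$ is concave on $[0,1]$ and is positive exactly on $(0,\rho)$. We record the numerical facts that we need.

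\begin{lemma}\label{lm:numbers}
Let $H=0.026$, $K=0.03$, $\kappa=0.04$ and $\lambda=33/98$. Then $h'(\rho)=-\lambda$ and $h(13/33)=-26/483<-2H$. For $0\le s<\rho$ we have $h(s)=sJ(s)f(s)$, $f(s)\le3/7$, $2sJ(s)\le0.32$, and
\[
h(s)\le H,\qquad s(1-s)f(s)\le K,\qquad sf(s)\le\kappa,\qquad f(s)\le0.46-1.5s .
\]
\end{lemma}
\begin{proof}
The identities and the bound $f\le 3/7$ are immediate. The function $2sJ(s)$ increases on $[0,\rho]$ to $24/77<0.32$. After clearing denominators, the four displayed inequalities say that
\[
11s^2-2.818s+0.182,\quad 11s^2-3s+0.21,\quad 11s^2-3.28s+0.28,\quad 10.5s^2-2.72s+0.22
\]
are nonnegative. Each of these has a negative discriminant.
\end{proof}

The next lemma bounds the probability that a pair ends up together using only the distances among its endpoints and one pivot.

\begin{lemma}\label{lm:together}
Fix the outcome of the second phase. Let $\ell$ be in the cell of $p$ and let $r\in R$. Write
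\[
t=x(\ell,r),\qquad u=x(p,r),\qquad g=g(x(\ell,p)),\qquad b=gJ(u)+(1-g)J(t).
\]
Let $\pi$ be the probability that $\ell$ and $r$ get the same label. If $u<\rho$, then
\begin{equation}\label{eq:near}
b+h(u)-2uJ(u)\,(f(u)-g)^+\ \le\ \pi\ \le\ b+h(u).
\end{equation}
If $u\ge\rho$, then
\begin{equation}\label{eq:far}
b-\min\Big\{H,\ \lambda\Big(u-\frac{13}{33}\Big)^+,\ \frac{K}{1+\min\{t,u\}}\Big\}\ \le\ \pi\ \le\ b+\min\{H,\kappa b\}.
\end{equation}
\end{lemma}
\begin{proof}
Let $v=p$ if $\omega_p<g$ and $v=\ell$ otherwise. The label of $\ell$ is $S(v)$, and $\Pr[S(v)=S(r)]=b$. If $r$ has no anchor then $u\ge\rho$ and $\pi=b$. So assume that $r$ has an anchor $q$, and let $s=x(q,r)$.

Let $W$ be the event that $r\in S(q)$ and $S(q)\ne S(r)$. Equivalently, the earliest set of $\F_q\cup\F_r$ lies in $\F_r\setminus\F_q$, and the earliest set of $\F_q$ lies in $\F_r$. Hence
\[
\Pr[W]=\frac{s}{1+s}\,(1-s)=sJ(s).
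\]
We say that $r$ \emph{switches} if its label is not $S(r)$. This happens exactly when $W$ holds and $\omega_q<f(s)$, which has probability $h(s)$. In particular $|\pi-b|\le h(s)\le H$.

Suppose that $u<\rho$, so that $q=p$ and $s=u$. A switch with $\omega_p<g$ moves $r$ from a label different from that of $\ell$ to the label of $\ell$. A switch with $\omega_p\ge g$ at worst separates them. Therefore
\[
\pi\ge b+uJ(u)\big(\min\{f(u),g\}-(f(u)-g)^+\big),
\]
which is the lower bound in \eqref{eq:near}.

Suppose now that $u\ge\rho$, so that $q\ne p$. Then $s\ge 2/3-u$, and concavity gives
\[
h(s)\le\lambda(\rho-s)\le\lambda(u-13/33).
\]
It remains to prove the bounds involving $K$ and $\kappa$. Condition on $v$, which is independent of $\omega_q$ and of the times, and put $t_v=x(v,r)$. The family $\mathcal B=\F_v\cup\F_q\cup\F_r$ has weight at least $1+t_v$.

A switch separates $r$ from $\ell$ only if $W$ holds and $S(v)=S(r)$. In that event the earliest set of $\mathcal B$ lies in $\F_r\setminus\F_q$, and the earliest set of $\F_q$ lies in $\F_r$. So the probability of a separating switch is at most
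\[
f(s)\cdot\frac{s}{1+t_v}\cdot(1-s)\le\frac{K}{1+\min\{t,u\}} .
\]
A switch joins $r$ to $\ell$ only if $W$ holds and $S(v)=S(q)$. In that event the earliest set of $\mathcal B$ lies in $\F_r\setminus(\F_q\cup\F_v)$, and the earliest set of $\F_q\cup\F_v$ lies in $\F_v\cap\F_r$. So the probability of a joining switch is at most
\[
f(s)\cdot\frac{s}{1+t_v}\cdot(1-t_v)\le\kappa J(t_v).
\]
The average of the last expression over $v$ is $\kappa b$.
\end{proof}

\begin{definition}
Let $\ell,p\in L$ satisfy $x(\ell,p)<2/3$, and let $r\in R$. If $(\ell,r)\in E$, let $\price_p(\ell,r)$ be one minus the lower bound in \eqref{eq:near} or \eqref{eq:far}, whichever applies. If $(\ell,r)\notin E$, let it be the corresponding upper bound.
\end{definition}

Prices are explicit functions of three distances and do not depend on the outcome of the second phase. Note also that each of the four bounds in Lemma~\ref{lm:together} is within $H$ of $b$.

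\begin{corollary}\label{cor:price}
Given the second phase, the expected cost of the output is at most $\sum_{\ell,r}\price_{p(\ell)}(\ell,r)$, where $p(\ell)$ is the pivot of the cell containing $\ell$.
\end{corollary}

\subsection{Exchanging a Vertex with Its Pivot}

A single price may exceed $\alpha$ times the LP cost of its pair. The excess disappears when we add the price obtained by exchanging the two left vertices.

\begin{lemma}\label{lm:exchange}
For all $\ell,p\in L$ with $x(\ell,p)<2/3$, possibly equal, and all $r\in R$,
\[
\price_p(\ell,r)+\price_\ell(p,r)\le\alpha\big(\lp(\ell,r)+\lp(p,r)\big).
\]
\end{lemma}
\begin{proof}
Let $X$ be the left side minus the right side. Write $t=x(\ell,r)$, $u=x(p,r)$, $d=x(\ell,p)$ and $g=g(d)$, so that $|t-u|\le d\le t+u$. The two prices are built from
\[
b=gJ(u)+(1-g)J(t)\qquad\text{and}\qquad b'=gJ(t)+(1-g)J(u)
\]
respectively, and $b+b'=J(t)+J(u)$. There are three cases.

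\medskip\noindent
{\bf Case 1.} Neither $(\ell,r)$ nor $(p,r)$ is an edge.

For $s<\rho$ we have $h(s)\le\kappa J(s)$. So the two prices are at most $(1+\kappa)b+\kappa J(u)$ and $(1+\kappa)b'+\kappa J(t)$. Their sum is at most $(1+2\kappa)(J(t)+J(u))\le\alpha\big((1-t)+(1-u)\big)$.

\medskip\noindent
{\bf Case 2.} Both $(\ell,r)$ and $(p,r)$ are edges.

Since $(1-b)+(1-b')-\alpha(t+u)=h(t)+h(u)$, we have $X\le\varphi(t)+\varphi(u)$, where
\[
\varphi(s)=\begin{cases}2sJ(s)\,(f(s)-g)^+ & \text{if } s<\rho,\\ h(s)+\lambda(s-13/33)^+ & \text{if } s\ge\rho.\end{cases}
\]
On $[0,\rho)$ we have $\varphi\le2h\le2H$. On $[\rho,13/33]$ we have $\varphi=h\le0$. On $[13/33,1]$ we have $h'\le-\lambda$, and so $\varphi\le h(13/33)<-2H$.

By symmetry assume $u\le t$. The bounds above give $X\le0$ if $u\ge\rho$ or $t\ge13/33$. So let $u<\rho$ and $t=\rho+\eta$ with $\eta<4/33$. From $d\le t+u$ and $0.89-1.5\rho>0.48$ we get $g\ge\min\{3/7,\ 0.48-1.5u-1.5\eta\}$. Lemma~\ref{lm:numbers} then gives
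\[
f(u)-g\le(1.5\eta-0.02)^+,\qquad\text{hence}\qquad\varphi(u)\le0.32\,(1.5\eta-0.02)^+ .
\]
If $\eta<0$ then $\varphi(u)=0$, and the same argument with $t$ and $u$ exchanged gives $\varphi(t)=0$. If $\eta\ge0$ then
\[
-\varphi(t)=\eta\cdot\frac{\alpha t}{1+t}\ge\eta\Big(\frac13+0.88\eta\Big).
\]
Here we used that $\alpha t/(1+t)$ is concave, with values $33/98>1/3$ at $\eta=0$ and $143/322>0.44$ at $\eta=4/33$. It is now enough that
\[
\eta\Big(\frac13+0.88\eta\Big)-0.32\,(1.5\eta-0.02)=0.88\eta^2-\frac{11}{75}\eta+0.0064
\]
be nonnegative, and this quadratic has a negative discriminant.

\medskip\noindent
{\bf Case 3.} Exactly one of the pairs is an edge. By symmetry, let it be $(\ell,r)$.

Put $\delta=u-t$ and
\[
\Gamma=J(t)-J(u)=\frac{2\delta}{(1+t)(1+u)}=\frac{\delta\,(1+J(u))}{1+t}.
\]
Then $b=J(t)-g\Gamma$ and $b'=J(u)+g\Gamma$. Define
\[
X_0=(1-b)+b'-\alpha t-\alpha(1-u)=\alpha\delta-\frac47-(1-2g)\Gamma .
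\]
We always have $X\le X_0+2H$ and $1/7\le1-2g\le1$. Since $4/7-2H>0.519$, we are done whenever
\begin{equation}\label{eq:easy}
\alpha\delta-(1-2g)\Gamma\le0.519 .
\end{equation}
If $\delta\le0$, then $|\Gamma|\le2|\delta|$ and the left side of \eqref{eq:easy} is at most $(2-\alpha)|\delta|\le3/7$. If $0<\delta\le1/3$, then $\Gamma\ge\delta/2$ and the left side is at most $(\alpha-1/14)\delta\le1/2$. We may thus assume $1/3<\delta\le d<2/3$. Put $\bar g=(0.89-1.5\delta)^+$, so that $g\le\bar g\le0.39$. Two sub-cases remain.

\begin{itemize}
\item Suppose $t<\rho$. Then $(1+t)(1+u)\le\frac{14}{11}\cdot\frac{64}{33}<2.5$, so $\Gamma\ge0.8\delta$. The left side of \eqref{eq:easy} is at most $\frac{27}{35}\delta+1.6\bar g\delta$. If $\bar g=0$ this is at most $18/35<0.515$. Otherwise it is at most $2.2\delta-2.4\delta^2\le2.2^2/9.6<0.505$.

\item Suppose $t\ge\rho$. Both prices now come from \eqref{eq:far}, so $X\le X_0+K/(1+t)+\kappa b'$. Let $M=(1-(2+\kappa)\bar g)\,\delta$. Substituting the last expression for $\Gamma$ gives
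\[
X\le\alpha\delta-\frac47-\frac{M-K}{1+t}-J(u)\Big(\frac{M}{1+t}-\kappa\Big).
\]
We have $M\ge(1-2.04\cdot0.39)/3>0.068$ and $1+t\le2-\delta<5/3$. Hence $M>K$ and $M>\kappa(1+t)$, and so
\[
X\le\alpha\delta-\frac47-\frac{M-K}{2-\delta}=-\,\frac{11\delta^2-19\delta+7.79-14.28\,\bar g\delta}{7(2-\delta)} .
\]
If $\bar g=0$, the numerator is $11\delta^2-19\delta+7.79$, which decreases on $[1/3,2/3]$ and equals $11/900$ at $2/3$. Otherwise the numerator is $32.42\delta^2-31.7092\delta+7.79$. This is positive because $31.7092^2<1006<4\cdot32.42\cdot7.79$.
\end{itemize}
In all cases $X\le0$.
\end{proof}

\subsection{Solving the Linear Program}\label{sec:solve}

We turn to the first phase. Fix a rational $\gamma\in(0,1/3]$. The following lemma maximizes $\sigma(S)-\tau(S)$ up to an error which is proportional to $c(S)$, whatever the size and shape of $S$.

\begin{lemma}\label{lm:sample}
Let $\tau\in\mathbb Q^V$ satisfy $0\le\tau_v\le(1-\gamma/2)\deg(v)$ for all $v$, and put $F(S)=\sigma(S)-\tau(S)$. With $n^{O(1/\gamma^3)}$ arithmetic operations one can deterministically find $T\subseteq V$ such that
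\[
F(T)\ge F(S)-\gamma\,c(S)\qquad\text{for all } S\subseteq V.
\]
\end{lemma}
\begin{proof}
Let $k=\lceil128/\gamma^3\rceil$. For every $a\in\{1,\dots,|L|\}$ and every $(\ell_1,\dots,\ell_k)\in L^k$ form
\[
\hat\mu_r=\frac ak\sum_{i=1}^k\sigma(\ell_i,r),\qquad B'=\{r\in R:\hat\mu_r>\tau_r\},\qquad A'=\Big\{\ell\in L:\sum_{r\in B'}\sigma(\ell,r)>\tau_\ell\Big\}.
\]
Let $T$ maximize $F$ among the sets $A'\cup B'$ and the empty set.

Fix $S$ and let $A=S\cap L$. If $A$ is empty then $F(S)\le0\le F(T)$. Otherwise take $a=|A|$, and draw $\ell_1,\dots,\ell_k$ independently and uniformly from $A$. It suffices to prove $\E[F(A'\cup B')]\ge F(S)-\gamma c(S)$.

Let $n_r$ be the number of neighbors of $r$ in $A$, and let $\mu_r=2n_r-a=\E[\hat\mu_r]$. For every $B\subseteq R$ we have $F(A\cup B)=\sum_{r\in B}(\mu_r-\tau_r)-\tau(A)$. Also $F(A'\cup B')\ge F(A\cup B')$, since $A'$ is the best left side for $B'$. Therefore
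\[
F(S)-F(A'\cup B')\le\sum_{r\in R}Y_r,\qquad\text{where}\quad Y_r=|\mu_r-\tau_r|\cdot\mathbf 1\big[\,|\hat\mu_r-\mu_r|\ge|\mu_r-\tau_r|\,\big].
\]
Define
\[
m_r=\min\{n_r,\ (a-n_r)+(\deg(r)-n_r)\}=\min\{n_r,\ \deg(r)-\mu_r\}.
\]
The pairs containing $r$ contribute $n_r/2$ to $c(S)$ if $r\notin S$, and $(a-n_r)+(\deg(r)-n_r)/2$ if $r\in S$. Hence $\sum_r m_r\le2c(S)$, and it is enough to show $\E[Y_r]\le\gamma m_r/2$ for each $r$. Observe that
\[
\operatorname{Var}(\hat\mu_r)=4n_r(a-n_r)/k\le4am_r/k .
\]

\noindent
{\bf Case 1.} $m_r\ge\gamma a/8$. Since $Y_r\le|\hat\mu_r-\mu_r|$, we get
\[
\E[Y_r]\le\sqrt{4am_r/k}\le m_r\sqrt{32/(\gamma k)}\le\gamma m_r/2 .
\]

\noindent
{\bf Case 2.} $m_r<\gamma a/8$. We claim that $|\mu_r-\tau_r|\ge\gamma a/8$. If $m_r=n_r$, then $\mu_r\le-a/2$ while $\tau_r\ge0$. Otherwise $\mu_r=\deg(r)-m_r$ and $\deg(r)\ge n_r\ge a-m_r\ge a/2$, so the upper bound on $\tau_r$ gives
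\[
\mu_r-\tau_r\ge\gamma\deg(r)/2-m_r\ge\gamma a/8 .
\]
This proves the claim. By Chebyshev's inequality,
\[
\E[Y_r]\le\frac{\operatorname{Var}(\hat\mu_r)}{|\mu_r-\tau_r|}\le\frac{32m_r}{\gamma k}\le\frac{\gamma m_r}{2}. \qedhere
\]
\end{proof}

\begin{lemma}\label{lm:solve}
In deterministic time $n^{O(1/\gamma^3)}$ one can compute a feasible $z$ of polynomial support with $\val(z)\le(1+4\gamma)\LP$.
\end{lemma}
\begin{proof}
If every component of $G$ is a bi-clique or a single vertex, the components form a solution of value $0$. Otherwise $G$ has a path of three edges with non-adjacent ends. By the triangle inequality, the four pairs on its vertices have total LP cost at least $1$ in every feasible solution. So we may assume $1\le\LP\le|E|$, where the upper bound comes from the singletons.

We first build an oracle which, given a rational $\theta\ge0$, either finds a set $S$ with $\theta(S)<\sigma(S)$ or correctly reports that
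\begin{equation}\label{eq:accept}
|E|-\theta(V)\le\frac{1+\gamma}{1-\gamma}\,\LP .
\end{equation}
Put $\bar\theta_v=\min\{\theta_v,\deg(v)\}$ and $\tau_v=(1-\gamma)\bar\theta_v+\gamma\deg(v)/2$. Lemma~\ref{lm:sample} applies to $\tau$ and returns a set $T$. For every $S$,
\[
F(S)=(1-\gamma)\big(\sigma(S)-\bar\theta(S)\big)-\gamma c(S).
\]
If $F(T)>0$, then $\sigma(T)>\bar\theta(T)$. Delete from $T$ every $v$ with $\theta_v>\deg(v)$. Each deletion lowers $\sigma$ by at most $\deg(v)=\bar\theta_v$, so the remaining set $S$ has $\sigma(S)>\bar\theta(S)=\theta(S)$. If $F(T)\le0$, then $F(S)\le\gamma c(S)$ for all $S$, and hence
\[
(1-\gamma)\big(\sigma(S)-\theta(S)\big)\le2\gamma\,c(S).
\]
Sum these inequalities with the weights of an optimal LP solution. By \eqref{eq:val} the result is $(1-\gamma)(|E|-\LP-\theta(V))\le2\gamma\LP$, which is \eqref{eq:accept}.

For each multiple $y$ of $\gamma$ in $[0,2|E|+1]$, run the ellipsoid method \cite{GLS88} on the system
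\[
\theta\ge0,\qquad\theta(V)\le|E|-y,\qquad\theta(S)\ge\sigma(S)\ \text{ for all } S\subseteq V.
\]
Check the first two conditions directly, and use the oracle for the third. If the oracle reports \eqref{eq:accept}, abandon this $y$. In a run which is not abandoned, every query is answered by a violated inequality. Such a run ends after polynomially many queries of polynomial bit length, and the system is infeasible already when restricted to the family $\mathcal S$ of sets returned. By LP duality, the polynomial size program
\[
\max\Big\{\sum_{S\in\mathcal S}\sigma(S)z_S\ :\ z\ge0,\quad\sum_{S\in\mathcal S,\ S\ni v}z_S\le1\ \text{ for all } v\Big\}
\]
then has value greater than $|E|-y$. Solve it, and make all its constraints tight by adding weight to singletons, for which $\sigma=0$. By \eqref{eq:val} we obtain a feasible $z$ with $\val(z)<y$.

No run with $y>\frac{1+\gamma}{1-\gamma}\LP$ is abandoned. So the best solution found has value at most $\frac{1+\gamma}{1-\gamma}\LP+\gamma\le(1+4\gamma)\LP$.
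\end{proof}

\subsection{Obtaining the Approximation Factor}

Consider a round of the second phase, and let $L'$ be the set of remaining left vertices. For $p\in L'$ define
\[
D(p)=\sum_{\ell\in L':\ x(\ell,p)<2/3}\ \ \sum_{r\in R}\big(\price_p(\ell,r)-\alpha\lp(\ell,r)\big).
\]
The condition $x(\ell,p)<2/3$ is symmetric, so Lemma~\ref{lm:exchange} gives $\sum_{p\in L'}D(p)\le0$. Thus, whatever happened in earlier rounds, the chosen pivot has $\E[D(p)]\le0$. Every left vertex lies in exactly one cell. Summing over the rounds and using Corollary~\ref{cor:price} and \eqref{eq:val}, the expected cost of the output is at most $\alpha\val(z)$. This is the first assertion of Theorem~\ref{thm:main}.

It remains to remove the randomness. In the second phase we choose in each round a pivot with $D(p)\le0$, in the manner of van Zuylen and Williamson \cite{ZW09}. The expected cost over the third phase alone is then at most $\alpha\val(z)$.

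In the third phase we use conditional expectations. For each $\omega_p$, all that matters is its position among at most $n$ thresholds, and we fix these positions one pivot at a time. For the exponential times only the order matters, and we fix it one set at a time, starting from the earliest. To compute the conditional probability of an error on $(\ell,r)$, group the sets by their intersection with the at most four vertices $\ell$, $p(\ell)$, $r$ and the anchor of $r$. Given the values $\omega$, the error is determined by the order in which these at most $16$ groups first appear. The groups which have not yet appeared do so in the order of independent exponential times whose rates are their weights. Hence all conditional expectations can be computed exactly in polynomial time.

Finally, apply Lemma~\ref{lm:solve} with $\gamma=1/\lceil7/\varepsilon\rceil$. The clustering obtained costs at most
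\[
\tfrac{11}{7}(1+4\gamma)\LP\le\big(\tfrac{11}{7}+\varepsilon\big)\LP ,
\]
and the proof of Theorem~\ref{thm:main} is complete.

\section{Future Work}\label{sec:future}

The main question we leave open is whether the bipartite cluster LP can be rounded with a factor of $4/3$, which would be optimal by Appendix~\ref{app:gap}. For \CC the corresponding gap is only known to lie in $[4/3,1.3865]$ \cite{GS26}. Our constant $11/7$ was chosen to keep the calculations short, but a sharper analysis of the same randomized rounding cannot go below $3/2$. Indeed, on a long even cycle, give weight $1/3$ to every three consecutive vertices. All cells are then singletons and there are no anchors, so each edge has LP cost $1/3$ and is cut with probability $1/2$.

It would also be interesting to extend the result to complete $k$-partite graphs, and to get below $2$ with a combinatorial algorithm.

\begin{thebibliography}{99}

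\bibitem{AAL10} N. Ailon, N. Avigdor-Elgrabli and E. Liberty. An improved algorithm for bipartite correlation clustering. arXiv:1012.3011, 2010.

\bibitem{AALZ12} N. Ailon, N. Avigdor-Elgrabli, E. Liberty and A. van Zuylen. Improved approximation algorithms for bipartite correlation clustering. \emph{SIAM J. Comput.} 41(5), 2012.

\bibitem{ACN08} N. Ailon, M. Charikar and A. Newman. Aggregating inconsistent information: ranking and clustering. \emph{J. ACM} 55(5), 2008.

\bibitem{Amit04} N. Amit. \emph{The bicluster graph editing problem}. Master's thesis, Tel Aviv University, 2004.

\bibitem{AKK99} S. Arora, D. Karger and M. Karpinski. Polynomial time approximation schemes for dense instances of NP-hard problems. \emph{J. Comput. Syst. Sci.} 58(1), 1999.

\bibitem{AKPD16} M. Asteris, A. Kyrillidis, D. Papailiopoulos and A. Dimakis. Bipartite correlation clustering: maximizing agreements. In \emph{AISTATS}, 2016.

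\bibitem{BBC04} N. Bansal, A. Blum and S. Chawla. Correlation clustering. \emph{Machine Learning} 56, 2004.

\bibitem{CCLLNV24} N. Cao, V. Cohen-Addad, E. Lee, S. Li, A. Newman and L. Vogl. Understanding the cluster LP for correlation clustering. In \emph{STOC}, 2024. Corrected version: arXiv:2404.17509.

\bibitem{CGW05} M. Charikar, V. Guruswami and A. Wirth. Clustering with qualitative information. \emph{J. Comput. Syst. Sci.} 71(3), 2005.

\bibitem{CMSY15} S. Chawla, K. Makarychev, T. Schramm and G. Yaroslavtsev. Near optimal LP rounding algorithm for correlation clustering on complete and complete $k$-partite graphs. In \emph{STOC}, 2015.

\bibitem{CLLN23} V. Cohen-Addad, E. Lee, S. Li and A. Newman. Handling correlated rounding error via preclustering: a 1.73-approximation for correlation clustering. In \emph{FOCS}, 2023.

\bibitem{CLN22} V. Cohen-Addad, E. Lee and A. Newman. Correlation clustering with Sherali--Adams. In \emph{FOCS}, 2022.

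\bibitem{DEFI06} E. Demaine, D. Emanuel, A. Fiat and N. Immorlica. Correlation clustering in general weighted graphs. \emph{Theoret. Comput. Sci.} 361, 2006.

\bibitem{GS26} D. Garc\'ia-Soriano and A. Schohn. Approximate dual separation for the cluster LP: a 1.387-approximation for correlation clustering. arXiv:2607.27829, 2026.

\bibitem{GG06} I. Giotis and V. Guruswami. Correlation clustering with a fixed number of clusters. \emph{Theory of Computing} 2, 2006.

\bibitem{GLS88} M. Gr\"otschel, L. Lov\'asz and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{KS09} M. Karpinski and W. Schudy. Linear time approximation schemes for the Gale--Berlekamp game and related minimization problems. In \emph{STOC}, 2009.

\bibitem{KT02} J. Kleinberg and \'E. Tardos. Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields. \emph{J. ACM} 49(5), 2002.

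\bibitem{ZW09} A. van Zuylen and D. Williamson. Deterministic pivoting algorithms for constrained ranking and clustering problems. \emph{Math. Oper. Res.} 34(3), 2009.

\end{thebibliography}

\appendix
\section{An Integrality Gap Example}\label{app:gap}

Cao et al.\ \cite{CCLLNV24} obtain their gap for \CC from the line graph of a complete graph. We show that a bipartite version of it has $\OPT\ge(4/3-o(1))\LP$.

Let $L$ and $R$ be two copies of the family of $2$-element subsets of $\{1,\dots,m\}$, and join $\ell$ to $r$ when they intersect. Then $|E|=\binom m2(2m-3)=m^3-O(m^2)$. For each $i$, give weight $1/2$ to the set of all vertices containing $i$. This solution is feasible. It pays nothing on non-edges and at most $1/2$ on each edge, so $\LP\le m^3/2$.

A clustering costs $|E|-\sum_C\sigma(C)$, where $C$ ranges over its clusters. Consider a cluster with $\sigma(C)>0$. More than half of its pairs are edges, and all degrees are below $2m$, so each of its sides has fewer than $4m$ vertices. Let $w_i$ be the number of vertices of $C$ containing $i$, and let $w=\sum_iw_i=2|C|\le16m$. Assign each vertex of $C$ to the one of its two elements with the larger $w_i$, breaking ties arbitrarily. Call an edge inside $C$ \emph{aligned} if its endpoints are assigned to the same element.

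If an edge inside $C$ is not aligned, its endpoints share an element $i$, and one of them is assigned to some $j\ne i$ with $w_j\ge w_i$. There are at most $w/w_i$ such elements $j$. So at most $\min\{w_i,2w/w_i\}\le\sqrt{2w}$ vertices of $C$ contain $i$ and are assigned elsewhere. Hence $C$ has at most $\sum_iw_i\sqrt{2w}=O(|C|\sqrt m)$ edges which are not aligned. Over all clusters with $\sigma(C)>0$ this is $O(m^{5/2})$.

Let $a_i$ and $b_i$ be the numbers of left and of right vertices assigned to $i$, over all these clusters. The number of aligned edges is at most $\sum_ia_ib_i\le\frac12\sum_i(a_i^2+b_i^2)$. Two left vertices assigned to the same element span a $3$-element set, and each $3$-element set arises at most once in this way. So $\sum_i\binom{a_i}{2}\le\binom m3$, which gives $\sum_ia_i^2\le m^3/3+O(m^2)$. The same holds for the $b_i$.

Since $\sigma(C)$ is at most the number of edges inside $C$, we get $\sum_C\sigma(C)\le m^3/3+O(m^{5/2})$. Therefore $\OPT\ge\frac23m^3-O(m^{5/2})\ge(4/3-o(1))\LP$.

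\end{document}
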